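\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1,height=665pt,width=460pt,tmargin=70pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:CR}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\KK}{\mathbb K}
\newcommand{\RR}{\mathbb R}
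\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bR}{\mathbf R}
\newcommand{\exd}{\mathrm d}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{The order of Lewy curves and embeddings of (para-)CR structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lewy curves of an analytic para-CR structure of dimension $2n+1\geq 5$ are the solutions of an ODE system of order $\min\{\mu+2,n+1\}$, where $\mu$ is the least codimension of a transversal embedding into a flat structure. The case of order two is the theorem of Kry\'nski and Makhmali that Lewy curves form a path geometry exactly in the flat case. We obtain an explicit criterion for the existence of an embedding in codimension at most $n-2$, and we prove uniqueness of embeddings in codimension at most $n-1$, which is optimal. Both results also hold for real-analytic Levi-nondegenerate hypersurfaces and their maps into hyperquadrics. In dimension 3 we replace the one condition of the Kry\'nski--Makhmali characterization that is hard to verify by the vanishing of two limits.
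\end{abstract}

\subjclass[2020]{Primary: 53C15, 32V30; Secondary: 34A26, 53A40, 32H02}
\keywords{Lewy curves, para-CR geometry, CR complexity, almost Grassmannian structure, rigidity}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A real-analytic Levi-nondegenerate hypersurface in $\CC^{n+1}$ carries two natural families of curves transverse to its contact distribution. The chains of \cite{CM} are given from the start by a system of second order ODEs. The \emph{Lewy curves} are the intersections of the hypersurface with $n$ of its Segre varieties, and no differential equation enters their definition. This article concerns the equations they satisfy, in the CR and in the para-CR setting.

Faran \cite{Faran81} proved that on a strictly pseudoconvex hypersurface the two families agree only if the hypersurface is spherical. Kry\'nski and Makhmali \cite{KM} introduced Lewy curves for para-CR structures and determined the path geometries, i.e. the second order systems, that arise from them. Their characterization has two parts. In dimension $2n+1\geq5$, Lewy curves form a path geometry if and only if the structure is flat. In dimension 3 they always form one, and such path geometries are singled out by four conditions, three of which can be tested by computation.

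We sharpen both parts. In dimensions at least five, where \cite{KM} shows that the order of a non-flat structure exceeds two, we find the order exactly and characterize the structures of every order. The answer is governed by embeddings into flat structures, and it leads to new existence and uniqueness theorems for such embeddings. In dimension 3 we make the fourth condition computable.

\subsection{Lewy curves and embeddings: a first look}\label{sec:first}

Locally, a para-CR manifold of dimension $2n+1$ is a hypersurface $N=\{\Phi(x,y)=0\}$ in a product $M_1\times M_2$ of two $(n+1)$-manifolds. A point $y\in M_2$ gives a hypersurface $H_y=\{x\mid \Phi(x,y)=0\}\subset M_1$, and a point $x\in M_1$ gives $H_x\subset M_2$. The Lewy curves are
\begin{equation}\label{eq:lewy}
\gamma=(L\times L^*)\cap N,\qquad L=H_{y_1}\cap\dots\cap H_{y_n},\qquad L^*=H_{x_1}\cap\dots\cap H_{x_n}.
\end{equation}
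The curves $L$ depend on at most $n(n+1)$ parameters. In the flat case they are lines, and depend on only $2n$.

Intermediate values occur. Suppose that $N$ has a defining function
\begin{equation}\label{eq:finite}
\Phi(x,y)=\sum_{A=1}^{n+2+r}w_A(y)\,v^A(x).
\end{equation}
Then $([v],[w])$ maps $N$ into the flat para-CR manifold of dimension $2(n+r)+1$, which is the incidence hypersurface in $\PP^{n+1+r}\times(\PP^{n+1+r})^*$. We call this map a \emph{transversal embedding of codimension $r$}. The least $r$ for which \eqref{eq:finite} holds near $q\in N$ is the \emph{complexity} $\mu(q)\in\{0,1,\dots,\infty\}$. Thus $\mu=0$ means flatness. Given \eqref{eq:finite}, each $L$ is the preimage under $[v]$ of a projective subspace of codimension $n$, and such subspaces depend on $n(r+2)$ parameters. We will prove that an embedding is the only possible cause of a drop in the number of parameters.

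\subsection{Outline of the article and main results}

In \S\,\ref{sec:prelim} we collect the facts we need on para-CR and almost Grassmannian structures, and prove a flatness criterion for the latter. In \S\,\ref{sec:odes} we show that the curves $L$ solve a determined ODE system, and we compute its order as one plus the rank of an explicit $n\times n$ matrix $\bR$. This matrix is obtained from the PDE system of the para-CR structure by differentiation and linear algebra. In Theorem \ref{thm:rigid} we prove that transversal embeddings of codimension at most $n-1$ are unique.

The main result is proved in \S\,\ref{sec:higher}. The meaning of the word ``order'' is made precise in Definition \ref{def:order}.

\begin{thmA}
Let $N$ be a connected analytic para-CR manifold of dimension $2n+1\geq5$ and let $q\in N$ be any point. The Lewy curves of $N$ have order
\[
k=\min\{\mu(q)+2,\ n+1\},
\]
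and so depend on exactly $2nk$ parameters. For $0\leq r\leq n-2$ the following are equivalent:
\begin{itemize}
\item[(a)] The Lewy curves have order at most $r+2$.
\item[(b)] The first $r+2$ rows of $\bR$ are everywhere linearly dependent.
\item[(c)] Near some point, $N$ has a transversal embedding of codimension $r$.
\item[(d)] Near every point, $N$ has a transversal embedding of codimension $r$.
\end{itemize}
\end{thmA}

For $r=0$, the equivalence of (a) and (d) recovers the flatness theorem of \cite[\S\,3.5]{KM}. Every order between $2$ and $n+1$ occurs.

The proof puts an almost Grassmannian structure on the space of curves $L$ and shows that it is flat. Such a structure is used in \cite{KM} when $k=2$, and by Pirio and Tr\'epreau \cite{PT} on spaces of rational curves in projective varieties. The construction of a tensor product from $n+1$ subspaces in general position comes from web geometry \cite{Akivis}.

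In \S\,\ref{sec:CR} we pass to real hypersurfaces. The following is part of the result.

\begin{thmB}
Let $M\subset\CC^{n+1}$, $n\geq2$, be a connected real-analytic Levi-nondegenerate hypersurface. For $r\leq n-2$, a germ of $M$ has a transversal holomorphic map into a nondegenerate hyperquadric in $\CC\PP^{n+1+r}$ if and only if the first $r+2$ rows of $\bR$ are everywhere linearly dependent. If $M$ is strictly pseudoconvex and $r\leq n-1$, then any two non-constant real-analytic CR maps from $M$ to the unit sphere in $\CC^{n+1+r}$ differ by an automorphism of the sphere.
\end{thmB}

The first statement solves \cite[Problem 1]{KX} in codimensions up to $n-2$. Necessary conditions for embeddability into hyperquadrics were found in \cite{Zaitsev,KX}, and embeddability into spheres was studied through the CR curvature in \cite{KO}.

The second statement is due to Faran \cite{Faran86} when $M$ is spherical, and to Webster \cite{Webster79} when $r=1$ and $n\geq3$. For general $M$ the best earlier result known to us is that of Ebenfelt, Huang and Zaitsev \cite{EHZ04,EHZ05}. It gives uniqueness for $r<n/2$, and more generally when the sum of $r$ and the least possible codimension is smaller than $n$. In the first case outside that range, $n=2$ and $r=1$, Ebenfelt and Minor \cite{EM} showed that there are at most two inequivalent maps. Our bound $r\leq n-1$ is optimal. Note, however, that \cite{EHZ04,EHZ05,EM} also cover smooth hypersurfaces, while we assume analyticity.

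Section \ref{sec:3D} treats dimension 3 and is independent of the others. Theorem \ref{thm:3D} replaces the last condition of the characterization in \cite[\S\,3.4]{KM} by the requirement that two coefficients of the ODE system tend to zero. No differential equation has to be solved to check it.

\subsection{Conventions}

Except in \S\,\ref{sec:3D}, we assume $n\geq2$, and all manifolds and maps are analytic over $\KK=\RR$ or $\CC$. For $\KK=\CC$ an interval means a disc. \emph{Generic} means belonging to an open dense set. Constructions are local, and neighborhoods are taken connected and are shrunk when necessary. Linear spans are written $\langle\,\cdot\,\rangle$. The indices $i,j,\alpha,\beta$ run from $1$ to $n$ unless stated otherwise.

\section{Preliminaries on para-CR and almost Grassmannian structures}\label{sec:prelim}

In this section we fix notation and state the two known theorems on which the article relies. We then derive the flatness criterion used in \S\,\ref{sec:construct}.

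\subsection{Defining functions and their rank}\label{sec:paraCR}

A para-CR structure on a $(2n+1)$-manifold $N$ is a contact distribution with a splitting $\cC=\cD_1\oplus\cD_2$ into integrable subbundles of rank $n$. The projections $\pi_1,\pi_2$ to the local leaf spaces $M_1=N/\cD_2$ and $M_2=N/\cD_1$ realize $N$ as a hypersurface $\{\Phi=0\}\subset M_1\times M_2$, where $\exd\Phi\neq0$. The contact condition says that the matrix
\[
\cL(\Phi)=\begin{pmatrix}\Phi&\Phi_y\\ \Phi_x&\Phi_{xy}\end{pmatrix}
\]
is invertible on $N$. Equivalently, the maps
\begin{equation}\label{eq:nondeg}
N\to\PP T^*M_1,\quad (x,y)\mapsto[\Phi_x],\qquad\qquad N\to\PP T^*M_2,\quad (x,y)\mapsto[\Phi_y]
\end{equation}
are local diffeomorphisms. Exchanging $M_1$ and $M_2$ gives the \emph{dual} structure, which has the same complexity.

Choose coordinates $x=(t^1,\dots,t^n,z)$ on $M_1$ with $\Phi_z\neq0$, and write $[\Phi_x]=[\exd z-p_i\exd t^i]$. Then $(t,z,p)$ are coordinates on $N$, and the hypersurfaces $H_y$ are the graphs of the solutions of a compatible system
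\begin{equation}\label{eq:pde}
\frac{\partial^2z}{\partial t^i\partial t^j}=f_{ij}(t,z,\partial z).
\end{equation}
The bundle $\cD_2$ is spanned by the $\partial_{p_i}$, and $\cD_1$ by the commuting fields $D_i=\partial_{t^i}+p_i\partial_z+f_{ij}\partial_{p_j}$. A \emph{product chart} is an open subset of $N$ of the form $O\times B$ in these coordinates, with $O\subset M_1$ and $B\subset\KK^n$ connected.

\begin{theorem}[see \cite{Chern,DMT}]\label{thm:flatCR}
For $n\geq2$, a para-CR structure is flat, i.e. locally given by $z=a_it^i+b$ in suitable coordinates $(t,z)$ on $M_1$ and $(a,b)$ on $M_2$, if and only if the trace-free part of $\partial^2f_{ij}/\partial p_l\partial p_m$ vanishes.
\end{theorem}

The \emph{rank} of a germ $\Psi(x,y)$ is the least dimension of a vector space $V$ for which $\Psi=w(y)v(x)$, with $v$ taking values in $V$ and $w$ in $V^*$. The dimension is minimal exactly when $v$ and $w$ both have linearly independent components. The entries of $\cL(\Psi)$ are the pairings of $v$ and its first derivatives with $w$ and its first derivatives. Hence, if $\Psi$ is a defining function of $N$, its rank is at least $n+2$ and the maps $[v]$ and $[w]$ are immersions. The least rank of a defining function at $q$ is $n+2+\mu(q)$.

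\subsection{Almost Grassmannian structures and their flatness}\label{sec:AG}

Let $E$ and $F$ be vector spaces of dimensions $k$ and $n$. An \emph{almost Grassmannian structure} on a manifold $\cS$ is locally an identification of its cotangent spaces with $E\otimes F$, given up to functions with values in $\mathrm{GL}(E)\times\mathrm{GL}(F)$. Bases of $E$ and $F$ then give a coframe $\omega_{A\alpha}=e_A\otimes f_\alpha$. The structure is \emph{torsion-free} if
\begin{equation}\label{eq:torsionfree}
\exd\omega_{A\alpha}=\phi_A^B\wedge\omega_{B\alpha}+\psi_\alpha^\beta\wedge\omega_{A\beta}
\end{equation}
for some 1-forms $\phi_A^B$ and $\psi_\alpha^\beta$. It is \emph{flat} if locally one can arrange that $e\otimes f=f\,\exd X\,e$, where $X$ is a chart with values in $n\times k$ matrices, $e$ is a column and $f$ is a row. The graph $\{(e,Xe)\}$ of $X$ is a point of the Grassmannian $\mathrm{Gr}_k(\KK^{k+n})$.

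\begin{theorem}[see {\cite[\S\,4.1.3 and \S\,1.5.2]{CS}} and \cite{Goncharov}]\label{thm:AG}\leavevmode
\begin{itemize}
\item[(a)] If $k,n\geq3$, every torsion-free almost Grassmannian structure is flat.
\item[(b)] Let $k,n\geq2$, and let $X,\tilde X$ be charts such that at each point $\exd\tilde X=a\,\exd X\,b$ for some invertible matrices $a,b$. Then locally the graph of $\tilde X$ is the image of the graph of $X$ under a fixed element of $\mathrm{GL}(k+n,\KK)$.
\end{itemize}
\end{theorem}

We say that a submanifold of $\cS$ is of the \emph{first kind} if each of its conormal spaces has the form $e\otimes F$ with $e\neq0$, and of the \emph{second kind} if each has the form $E\otimes f$ with $f\neq 0$. At a point of $\cS$, let $\Gamma_E\subset E$ and $\Gamma_F\subset F$ be the sets of vectors $e$ and $f$ given by such submanifolds through that point.

Call a subset $\Gamma$ of a vector space \emph{rich} if it contains a basis $(e_A)$ with the following property: for all $A\neq B$, the ratio $c_A/c_B$ takes at least two values on those vectors $\sum c_Ce_C\in\Gamma$ whose coordinates are all non-zero.

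\begin{lemma}\label{lem:rich}
Let $\Gamma\subset E$ be rich, and let $\theta\colon E\to S^2E$ be a linear map with $\theta(e)\in e\cdot E$ for all $e\in\Gamma$. Then there is $u\in E$ such that $\theta(e)=e\cdot u$ for all $e\in E$.
\end{lemma}

\begin{proof}
Write $\theta(e_A)=e_A\sum_Bu_{AB}e_B$. After subtracting the multiplication by $\sum_Au_{AA}e_A$ we may assume $u_{AA}=0$. Let $e=\sum c_Ae_A\in\Gamma$ have non-zero coordinates, and write $\theta(e)=e\cdot u'$. No square $e_A^2$ occurs in $\theta(e)$, so $u'=0$. Thus $\theta(e)=0$, which means $c_Au_{AB}+c_Bu_{BA}=0$. Since $c_A/c_B$ takes two values, $u_{AB}=u_{BA}=0$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $k,n\geq3$. If $\Gamma_E$ and $\Gamma_F$ are rich at every point, the almost Grassmannian structure is flat. In a flat chart, the line $\langle(e,Xe)\rangle$ is constant along each connected submanifold of the first kind, and the line $\langle(-fX,f)\rangle$ is constant along each one of the second kind.
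\end{proposition}

\begin{proof}
At a fixed point, exterior differentiation of the coframe is a linear map
\[
\tau=\tau'+\tau''\colon E\otimes F\to\Lambda^2(E\otimes F)=(S^2E\otimes\Lambda^2F)\oplus(\Lambda^2E\otimes S^2F).
\]
Here $(e\otimes f)\wedge(e'\otimes f')$ has the components $ee'\otimes(f\wedge f')$ and $(e\wedge e')\otimes ff'$. We view $\tau'$ as an element of $\Hom(E,S^2E)\otimes\Hom(F,\Lambda^2F)$. Symmetric and exterior multiplication give inclusions $E\subset\Hom(E,S^2E)$ and $F\subset\Hom(F,\Lambda^2F)$.

Take a submanifold of the first kind, with conormal spaces $e\otimes F$ and $e=\sum c_Ae_A$. Its cotangent space is $\bar E\otimes F$, where $\bar E=E/\langle e\rangle$. For constant $f$ the form $e\otimes f$ vanishes on it, and so does the differential
\[
\textstyle\sum_A\exd c_A\wedge(e_A\otimes f)+\tau(e\otimes f).
\]
The component of the first term in $S^2\bar E\otimes\Lambda^2F$ is $\chi\wedge f$, with $\chi\in S^2\bar E\otimes F$ independent of $f$. Contract $\tau'$ with any linear functional on $\Hom(F,\Lambda^2F)$ that annihilates $F$. The result is a map $\theta\colon E\to S^2E$, and we have just shown that $\theta(e)$ vanishes in $S^2\bar E$ for every $e\in\Gamma_E$. By Lemma \ref{lem:rich}, $\theta\in E$. Therefore
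\begin{equation}\label{eq:traces}
\tau'\in E\otimes\Hom(F,\Lambda^2F)+\Hom(E,S^2E)\otimes F.
\end{equation}

The forms $\psi$ and $\phi$ in \eqref{eq:torsionfree} range over $E\otimes\Hom(F,F\otimes F)$ and $\Hom(E,E\otimes E)\otimes F$. A skew-symmetric $\psi$ produces an arbitrary element of the first summand in \eqref{eq:traces}, and a symmetric $\phi$ produces an arbitrary element of the second. Neither contributes to $\Lambda^2E\otimes S^2F$. So $\tau'$ has the form of the right-hand side of \eqref{eq:torsionfree}. Exchanging $E$ and $F$ gives the same for $\tau''$. The structure is thus torsion-free, and it is flat by Theorem \ref{thm:AG}(a).

In a flat chart, a submanifold of the first kind satisfies $\exd X\,e=0$. We may assume $e=(1,c_2,\dots,c_k)$. The entries $X^\alpha_A$ with $A\geq2$ are then coordinates on it, and $\sum_{A\geq2}\exd X^\alpha_A\wedge\exd c_A=0$ for each $\alpha$. By Cartan's lemma, $\exd c_A\in\langle\exd X^\alpha_2,\dots,\exd X^\alpha_k\rangle$ for each $\alpha$. Using two values of $\alpha$ we get $\exd c_A=0$. Hence $e$ and $Xe$ are constant. The second kind is treated by transposition.
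\end{proof}

\section{Lewy curves and their systems of ODEs}\label{sec:odes}

In this section we attach an integer $k$ to the curves $L\subset M_1$ in \eqref{eq:lewy} and show that it is the order of their ODE system. We compute it first from \eqref{eq:pde}, and then from a defining function of small rank.

\subsection{The projected curves}\label{sec:projected}

Fix a product chart $O\times B$. The tuples $(x,y_1,\dots,y_n)$ with all $(x,y_\alpha)$ in this chart form the connected manifold $P=O\times B^n$, with coordinates $(t,z,p^1,\dots,p^n)$. Let $P^\circ\subset P$ be the set where the covectors $\exd t^1$ and $\nu_\alpha=\Phi_x(x,y_\alpha)$ are independent, i.e. where
\[
\Delta=\det\big(1,p^\alpha_2,\dots,p^\alpha_n\big)_{\alpha=1}^n\neq0 .
\]
On $P^\circ$ the germ at $x$ of $L=\bigcap H_{y_\alpha}$ is a curve $x(s)$ parametrized by $s=t^1$, and $(s,y_1,\dots,y_n)$ are local coordinates. Put
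\[
\epsilon_\alpha(s)=\Phi_y(x(s),y_\alpha)\in T^*_{y_\alpha}M_2 .
\]
Each $s$-derivative $\epsilon_\alpha^{(l)}$ becomes analytic on $P$ after multiplication by a power of $\Delta$. Consequently, a polynomial in these derivatives either vanishes identically or is generically non-zero.

Let $k$ be the largest integer for which
\begin{equation}\label{eq:k}
\epsilon_\alpha\wedge\epsilon_\alpha'\wedge\dots\wedge\epsilon_\alpha^{(k-1)}
\end{equation}
is not identically zero. It does not depend on $\alpha$, because the permutations of $y_1,\dots,y_n$ act on $P$. By \eqref{eq:nondeg} we have $2\leq k\leq n+1$. Call a point of $P^\circ$ \emph{regular} if \eqref{eq:k} is non-zero there for all $\alpha$.

Near a regular point $\epsilon_\alpha$ satisfies a scalar linear ODE of order $k$. So the $k$-dimensional span of $\epsilon_\alpha,\dots,\epsilon_\alpha^{(k-1)}$ is independent of $s$ and equals the span of all $\epsilon_\alpha(s)$. Let $K_\alpha\subset T_{y_\alpha}M_2$ be its annihilator, of dimension $n+1-k$. In particular, $k$ is the generic dimension of $\langle\Phi_y(x,y_1)\mid x\in L\rangle$. This number is independent of $\Phi$ and of the coordinates, and does not change when the chart is shrunk. It is therefore an invariant of the connected manifold $N$.

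Write $J^l(M_1)$ for the manifold of $l$-jets of unparametrized curves in $M_1$. Its dimension is $1+n(l+1)$. Let $\kappa_l\colon P^\circ\to J^l(M_1)$ give the $l$-jet of $L$ at $x$.

\begin{proposition}\label{prop:ode}
Near a regular point, $\kappa_{k-1}$ is a submersion with kernel $\bigoplus K_\alpha$, and $\kappa_k$ factors through $\kappa_{k-1}$. Thus the curves $L$ are the solutions of a system of $n$ ODEs of order $k$, solved for the highest derivatives.
\end{proposition}

\begin{proof}
A variation $(\eta_\alpha)$ of $(y_\alpha)$ induces a variation $\xi(s)\in\ker\exd t^1$ of $x(s)$. Differentiating $\Phi(x(s),y_\alpha)=0$ gives
\begin{equation}\label{eq:variation}
\nu_\alpha(s)\,\xi(s)=-\epsilon_\alpha(s)\,\eta_\alpha,\qquad\alpha=1,\dots,n.
\end{equation}
The $\nu_\alpha(s)$ restrict to a coframe on $\ker\exd t^1$. Hence the $l$-jet of $\xi$ vanishes at $s$ if and only if $\epsilon_\alpha^{(m)}(s)\eta_\alpha=0$ for all $\alpha$ and all $m\leq l$. For $l\geq k-1$ this says that $\eta_\alpha\in K_\alpha$. So $\exd\kappa_{k-1}$ and $\exd\kappa_k$ have the same kernel, and their rank is $1+nk=\dim J^{k-1}(M_1)$.
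\end{proof}

The following notation is used from now on. Write a neighborhood of a regular point as $I\times U$, where $s\in I$ and $U\subset M_2^n$. Let $\cS$ be the $nk$-dimensional space of solutions $L$, parametrized as $x_L(s)$. The natural map
\[
\sigma\colon U\to\cS
\]
is a submersion with kernel $\bigoplus K_\alpha$. We identify a tangent vector of $\cS$ with the corresponding variation $\xi(s)$. The map $(s,L)\mapsto x_L(s)$ is a submersion to $M_1$. So the curves through $x=x_L(s)$ form a submanifold $\cS_x$ of codimension $n$, whose conormal space at $L$ is
\[
A_s=\langle\,\xi\mapsto\nu_\alpha(s)\xi(s)\mid\alpha=1,\dots,n\,\rangle .
\]
Together the spaces $A_s$, $s\in I$, span $T_L^*\cS$.

\subsection{Computing the order}\label{sec:compute}

Let $z$ solve \eqref{eq:pde} and let $t(s)$ be a curve. The chain rule and \eqref{eq:pde} express the $l$th derivative of $z(t(s))$ as a function $Z_l(t,z,p,t',\dots,t^{(l)})$. For instance,
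\[
Z_1=p_i(t^i)',\qquad Z_2=p_i(t^i)''+f_{ij}\,(t^i)'(t^j)',
\]
and in general $t^{(l)}$ enters $Z_l$ only through the term $p_i(t^i)^{(l)}$. At a point of $P^\circ$, the derivatives $t',t'',\dots$ along $L$ are found successively from $t^1=s$ and the linear equations
\[
Z_l|_{p=p^1}=\dots=Z_l|_{p=p^n},
\]
whose determinant is $\pm\Delta$. Define the matrix function on $P^\circ$
\begin{equation}\label{eq:R}
\bR=\Big(\frac{\partial Z_l}{\partial p_i}\Big|_{p=p^1}\Big)_{l,i=1}^n .
\end{equation}
Its rows are indexed by $l$, and the values of $t',t'',\dots$ are substituted after the differentiation. The $l$th row involves derivatives of $f_{ij}$ of order at most $l-1$, taken at the $n$ points $(t,z,p^\alpha)$.

\begin{proposition}\label{prop:R}
The generic rank of $\bR$ is $k-1$. For $l\leq n$, its first $l$ rows are everywhere linearly dependent if and only if $k\leq l$.
\end{proposition}

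\begin{proof}
Take $\Phi=\varphi(t,y)-z$, where $\varphi$ is the general solution of \eqref{eq:pde}. Then $\epsilon_1^{(l)}(s_0)$ is the differential at $y_1$ of the function $y\mapsto\frac{\exd^l}{\exd s^l}\varphi(t(s),y)|_{s=s_0}$, with the curve $t(s)$ held fixed. Use the values $(z,p)$ of $(\varphi,\varphi_t)$ at $t(s_0)$ as coordinates on $M_2$. In them $\epsilon_1=\exd z$ and $\epsilon_1^{(l)}\equiv(\partial Z_l/\partial p_i)\,\exd p_i$ modulo $\exd z$. Both claims now follow from the definition of $k$.
\end{proof}

\subsection{Defining functions of small rank}\label{sec:rigid}

Classically, a generic linear curve section of a nondegenerate projective variety spans the subspace that cuts it out. We need a version for germs.

\begin{lemma}\label{lem:section}
Let $v\colon M_1\to V$ have linearly independent components, and let $[v]$ be an immersion. Suppose that $\ell^0\in(V^*)^n$ is such that the functions $\ell^0_\alpha v$ vanish at $x_0$ with independent differentials. For $\ell$ near $\ell^0$ let $L_\ell$ be the curve $\{\ell_1v=\dots=\ell_nv=0\}$ near $x_0$. Then $v(L_\ell)$ spans $\bigcap\ker\ell_\alpha$ for generic $\ell$.
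\end{lemma}

\begin{proof}
The span of $v(L_\ell)$ has maximal dimension on an open dense set of $\ell$, and there its annihilators form a vector bundle. Let $\lambda(\ell)$ be a local section which is not identically zero. We must show that $\lambda\in\langle\ell_1,\dots,\ell_n\rangle$.

Put $\varphi_\alpha(x,\ell)=\ell_\alpha v(x)$. The function $\lambda(\ell)v(x)$ is not identically zero, and it vanishes on the manifold $\{\varphi=0\}$. If $m\geq1$ is its order of vanishing there, then in multi-index notation
\[
\lambda(\ell)v(x)=\sum_{|J|=m}u_J(x,\ell)\,\varphi^J,
\]
where some $u_J$ is not identically zero on $\{\varphi=0\}$. Write $\varphi^J=\varphi_{\alpha_1}\cdots\varphi_{\alpha_m}$ and take $h_1,\dots,h_m\in V^*$. Keeping $x$ fixed, differentiate $m$ times, the $i$th time by varying $\ell_{\alpha_i}$ in the direction $h_i$. On restriction to $L_\ell$ we find
\[
u_J\,(h_1v)\cdots(h_mv)\in\Lambda,\qquad\text{where}\quad\Lambda=\{hv|_{L_\ell}\mid h\in V^*\}.
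\]
If multiplication by a function preserves the finite-dimensional space $\Lambda$, the function satisfies the characteristic polynomial of this operator, and so is constant. Hence $u_Jg^{m-1}$ is constant on $L_\ell$ for every $g\in\Lambda$. Since $[v]$ is an immersion, $\dim\Lambda\geq2$. This forces $m=1$, and the coefficients $u_\alpha$ are constants $u_\alpha(\ell)$ on each $L_\ell$.

Now $\lambda-\sum u_\alpha(\ell)\ell_\alpha$ is a section whose order of vanishing is at least two. By what was just proved, it is identically zero.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $N$ be an analytic para-CR manifold of dimension $2n+1\geq5$ and let $q\in N$. A defining function at $q$ of rank at most $2n+1$ has rank exactly $n+k$. Any two such functions are related by $\tilde\Psi=g(x)h(y)\Psi$, with $g$ and $h$ non-vanishing.
\end{theorem}

\begin{proof}
Write $\Psi=wv$ with $\dim V=n+2+r$ equal to the rank, so that $r\leq n-1$, and take $\Phi=\Psi$. The covector $w(y_\alpha)$ and its first derivatives span a subspace of codimension $r$, while the values of $w$ span $V^*$. As $r\leq n-1$, a generic tuple $(y_1,\dots,y_n)$ satisfies
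\begin{equation}\label{eq:fill}
\operatorname{im}\exd w(y_\alpha)+\langle w(y_1),\dots,w(y_n)\rangle=V^*\qquad\text{for every }\alpha.
\end{equation}
On $P^\circ$ the $w(y_\alpha)$ are independent, because the $\nu_\alpha=w(y_\alpha)\exd v$ are. So $\Pi=\bigcap\ker w(y_\alpha)$ has dimension $r+2$. Condition \eqref{eq:fill} says that $(y_\alpha)\mapsto\Pi$ is a submersion to $\mathrm{Gr}_{r+2}(V)$. By Lemma \ref{lem:section}, $v(L)$ therefore spans $\Pi$ for generic tuples. We have $\epsilon_1(s)=\exd w(y_1)\,v(x(s))$, and pairing with $\exd w(y_1)$ is injective on $\Pi$ by \eqref{eq:fill}. Hence $k=r+2$, which is the first claim.

Work near a generic regular point. Since $\Pi$ is the span of $v(L)$, it is a function on $\cS$. In suitable linear coordinates on $V$ it is the graph of an $n\times k$ matrix $X(L)$. Then
\[
v(x_L(s))=(e(s),Xe(s)),\qquad w(y_\alpha)=(-f_\alpha X,f_\alpha),
\]
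where the $e(s)$ span $\KK^k$ and the $f_\alpha$ form a basis of rows. Differentiate the first equation along $\cS$ and pair it with the second. The terms in $\exd e$ cancel, and we get
\begin{equation}\label{eq:fdXe}
\nu_\alpha(s)\,\xi(s)=f_\alpha\,\exd X(\xi)\,e(s).
\end{equation}
Thus $A_s$ is spanned by the entries of $\exd X\,e(s)$. The $A_s$ span $T^*\cS$ and $\dim\cS=nk$, so $X$ is a chart.

A second function $\tilde\Psi=\tilde w\tilde v$ gives a second chart $\tilde X$ on the same $\cS$, if the regular point is chosen generic for both. Fix $L$. Choose $s_0,\dots,s_k$ so that both $(e(s_j))_{j=0}^k$ and $(\tilde e(s_j))_{j=0}^k$ are in general position. Choose $b\in\mathrm{GL}(k,\KK)$ with $b\tilde e(s_j)$ proportional to $e(s_j)$, and non-zero multiples $e_j$ of $e(s_j)$ with $e_0=e_1+\dots+e_k$. Comparing the two descriptions of $A_{s_j}$ gives
\[
\exd\tilde X\,b^{-1}e_j=a_j\,\exd X\,e_j,\qquad a_j\in\mathrm{GL}(n,\KK),\quad 0\leq j\leq k.
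\]
It follows that $\sum_{j\geq1}(a_j-a_0)\,\exd X\,e_j=0$. So all $a_j$ are equal and $\exd\tilde X=a_0\,\exd X\,b$.

By Theorem \ref{thm:AG}(b), a linear change of coordinates in $\tilde V$ makes $\tilde X=X$. The left-hand side of \eqref{eq:fdXe} depends on the defining function only through a factor. Hence $\tilde e(s)$ is proportional to $e(s)$, and $\tilde f_1$ to $f_1$. This gives $[\tilde v]=[v]$ on an open subset of $M_1$ and $[\tilde w]=[w]$ on an open subset of $M_2$. By analyticity these identities hold near $q$.
\end{proof}

\begin{example}\label{exa:all}
For $0\leq r\leq n-1$, the function
\[
\Phi=b+a_it^i+\sum_{l=2}^{r+1}(a_1t^1)^l-z
\]
defines a para-CR structure near the origin and has rank $n+2+r$. By Theorem \ref{thm:rigid}, $k=r+2$. So $k$ takes all values from $2$ to $n+1$.
\end{example}

\section{Characterization in higher dimensions}\label{sec:higher}

In this section we prove the converse of the first part of Theorem \ref{thm:rigid} for $k\leq n$. The embedding is constructed near one point in \S\,\ref{sec:construct} and carried to all points in \S\,\ref{sec:spread}. The main theorem and its CR version follow in \S\,\ref{sec:main} and \S\,\ref{sec:CR}.

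\subsection{Construction of an embedding}\label{sec:construct}

\begin{proposition}\label{prop:exist}
If $k\leq n$, then near some point $N$ has a defining function of rank at most $n+k$.
\end{proposition}

\begin{proof}
Suppose first that $k=2$. Start at a regular point and move $p^1$ within the hyperplane $\{p\mid p_i(t^i)'=z'\}$, keeping $x$ and the other $p^\alpha$ fixed. The 1-jet of $L$ does not change, so by Proposition \ref{prop:ode} neither does the 2-jet. Hence $f_{ij}(t^i)'(t^j)'=z''-p_i(t^i)''$ is an affine function of $p$ on an open piece of this hyperplane. The triples $(x,p^1,[t'])$ obtained from regular points fill an open set. So, on an open subset of $N$, the polynomial
\[
\frac{\partial^2f_{ij}}{\partial p_l\partial p_m}\,\zeta^i\zeta^j\eta_l\eta_m
\]
vanishes on an open piece of the irreducible quadric $\eta_i\zeta^i=0$. It is then divisible by $\eta_i\zeta^i$, i.e. its coefficient tensor is pure trace. By Theorem \ref{thm:flatCR} this open subset is flat, and has a defining function of rank $n+2$.

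From now on let $3\leq k\leq n$.

\smallskip
\emph{Step 1: choice of the regular point.} Let $(\partial_\beta)$ be the basis of $\ker\exd t^1$ dual to $(\nu_\beta)$. For $\alpha\neq\beta$ let $\lambda_{\alpha\beta}$ be the differential at $y_\alpha$ of the function $y\mapsto\Phi_x(x,y)\partial_\beta$. We claim that generically
\begin{equation}\label{eq:generic}
\lambda_{\alpha\beta}|_{K_\alpha}\neq0\qquad\text{for all }\alpha\neq\beta .
\end{equation}
The space $K_\alpha$ is non-zero because $k\leq n$. It is tangent to $H_x$, and $y\mapsto[\Phi_x(x,y)]$ is an immersion on $H_x$ by \eqref{eq:nondeg}. So for non-zero $\eta\in K_\alpha$ the covector $\Phi_{xy}\eta$ is not proportional to $\nu_\alpha$. This covector annihilates the tangent line of $L$, since $\epsilon_\alpha'\eta=0$. Hence $\lambda_{\alpha\beta}(\eta)\neq0$ for some $\beta\neq\alpha$. Thus
\[
\epsilon_\alpha\wedge\dots\wedge\epsilon_\alpha^{(k-1)}\wedge\lambda_{\alpha\beta}
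\]
is not identically zero for some pair $(\alpha,\beta)$, and by permuting the $y$'s the same holds for every pair. Up to a power of $\Delta$ this expression is analytic on $P$, and the claim follows. We choose $I\times U$ so that \eqref{eq:generic} holds throughout.

\smallskip
\emph{Step 2: a second family of submanifolds.} For $L\in\cS$, let $Y(L)\subset M_2$ be the set of all entries of the tuples in $\sigma^{-1}(L)$. Then $L\subset H_y$ for every $y\in Y(L)$. Define non-zero covectors $\omega(s,y)\in A_s$ and subspaces $B_y\subset T_L^*\cS$ by
\[
\omega(s,y)(\xi)=\Phi_x(x_L(s),y)\,\xi(s),\qquad B_y=\langle\omega(s,y)\mid s\in I\rangle .
\]
If $y$ is the $\alpha$th entry of a tuple, \eqref{eq:variation} shows that $\sigma^*B_y$ is the annihilator of $K_\alpha$ in $T_y^*M_2$. This has two consequences. First, $\dim B_y=k$, and $T_L^*\cS=\bigoplus B_{y_\alpha}$ for every $(y_\alpha)\in\sigma^{-1}(L)$. Secondly, $\sigma$ has constant rank $(n-1)k$ on the set of tuples with $\alpha$th entry $y$. Its local image $\cS_y$ is a submanifold of codimension $k$ with conormal spaces $B_y$.

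Fix a local section $(y_1(L),\dots,y_n(L))$ of $\sigma$, and let $\nu_\beta$ and $\partial_\beta$ refer to it. For $y\in Y(L)$ we have
\begin{equation}\label{eq:c}
\omega(s,y)=\sum_\beta c_\beta(s,y)\,\omega(s,y_\beta),\qquad c_\beta(s,y)=\Phi_x(x_L(s),y)\,\partial_\beta .
\end{equation}
Since $\ker\exd\sigma=\bigoplus K_\alpha$, the point $y_\alpha$ can be moved inside $Y(L)$ with any initial velocity in $K_\alpha$. Fix $s$ and, by \eqref{eq:generic}, choose a velocity on which no $\lambda_{\alpha\beta}$ with $\beta\neq\alpha$ vanishes. We obtain:
\begin{itemize}
\item[$(*)$] There are points $y\in Y(L)$ tending to $y_\alpha$ for which all $c_\beta(s,y)$ are non-zero, while $c_\beta/c_\alpha\to0$ for $\beta\neq\alpha$.
\end{itemize}
Take a second local section of $\sigma$ through a tuple that contains one such point. After shrinking $\cS$ and $I$, one of its entries is a point $y_0(L)\in Y(L)$ with $c_\beta(s,y_0)\neq0$ for all $\beta$, $s$ and $L$.

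\smallskip
\emph{Step 3: the almost Grassmannian structure.} Put $E=B_{y_0}$ and $e(s)=\omega(s,y_0)$. By \eqref{eq:c}, the projection of $E$ to each summand $B_{y_\beta}$ is onto, and hence is an isomorphism. Let $F=\KK^n$, with basis $(f_\beta)$, and let $e\otimes f_\beta$ stand for the projection of $e\in E$ to $B_{y_\beta}$. This identifies $T_L^*\cS$ with $E\otimes F$, analytically in $L$. Trivializing the bundle $E$ we obtain an almost Grassmannian structure. By \eqref{eq:c}, $e(s)\otimes f_\beta=c_\beta(s,y_0)\,\omega(s,y_\beta)$. Therefore
\[
A_s=e(s)\otimes F,\qquad\omega(s,y)=e(s)\otimes\sum_\beta h_\beta(s,y)f_\beta,\qquad h_\beta(s,y)=\frac{c_\beta(s,y)}{c_\beta(s,y_0)} .
\]

We claim that the direction of $\sum h_\beta f_\beta$ is independent of $s$. Fix $y$, and pass to a subinterval on which some $h_\alpha$ does not vanish. By analyticity the $e(s)$ still span $E$. So the $k$-dimensional space $B_y$ projects isomorphically onto $E\otimes f_\alpha$, and is the graph of a linear map. This gives endomorphisms $T_\beta$ of $E$, independent of $s$, with $T_\beta e(s)=(h_\beta/h_\alpha)\,e(s)$. An endomorphism has finitely many eigenvalues, so $h_\beta/h_\alpha$ is constant. The claim follows, and
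\[
B_y=E\otimes f(y),\qquad f(y)=\sum_\beta h_\beta(s_0,y)f_\beta
\]
for any fixed $s_0\in I$.

\smallskip
\emph{Step 4: flatness.} By Step 3 the submanifolds $\cS_x$ are of the first kind and the $\cS_y$ are of the second kind. The set $\Gamma_E$ contains the curve $e(s)$, which spans $E$. In a basis chosen on this curve, the coordinates of $e(s)$ are linearly independent analytic functions, so $\Gamma_E$ is rich. The set $\Gamma_F$ contains the basis $(f_\beta)$ and all $f(y)$, so it is rich by $(*)$. Proposition \ref{prop:criterion} now provides a flat chart $X$.

\smallskip
\emph{Step 5: the defining function.} For $(s,y_1,\dots,y_n)\in I\times U$ and $L=\sigma(y_1,\dots,y_n)$, express $e(s)$ and $f(y_1)$ in the flat chart as a column $e$ and a row $f$. Normalize each by setting one non-zero entry equal to $1$, and put
\[
v=(e,Xe),\qquad w=(-fX,f).
\]
By Proposition \ref{prop:criterion}, $v$ is constant along $\cS_x$ and $w$ is constant along $\cS_{y_1}$. So $v$ is a function of $x=x_L(s)\in M_1$ alone, and $w$ is a function of $y_1\in M_2$ alone. The function $\Psi(x,y)=w(y)v(x)$ has rank at most $n+k$. It vanishes at the points $(x_L(s),y_1)$, which fill an open subset of $N$. At such a point, the pull-back of $\Psi_x=w\,\exd v$ to $\cS$ is $f\,\exd X\,e\neq0$. Hence $\Psi$ is a defining function.
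\end{proof}

\subsection{From one point to every point}\label{sec:spread}

The first half of the next proof is a continuation along Segre varieties, a method that goes back to \cite{Webster77}. The rank count in the second half is modeled on the transversality arguments of \cite{BER,ES}.

\begin{proposition}\label{prop:spread}
Let $N$ be connected and let $R\leq2n$. If $N$ has a defining function of rank at most $R$ at one point, then it has one at every point.
\end{proposition}

\begin{proof}
Let $\Omega\subset N$ be the set of points at which some non-zero germ $\Psi=wv$ of rank at most $R$ vanishes on $N$. We always take $\dim V$ equal to the rank. We first show that $\Omega=N$.

Let $(x_0,p_0)\in\Omega$ lie in a product chart $O\times B$, and shrink $O$ so that $v$ is defined on it. Near $(x_0,p_0)$ the covector $w$ annihilates all iterated derivatives $D^Jv$, $|J|\geq0$. So all minors of size $\dim V$ formed from these vectors vanish there, and by analyticity on $O\times B$.

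Near any other point $(x_0,p_1)$ use $(t,y)$ as coordinates on $N$, so that $D_i=\partial_{t^i}$, and let $t_0$ be the value of $t$ at $x_0$. The vectors $\partial_t^Jv(t_0,y)$ span a proper subspace over the field of meromorphic germs in $y$. Clearing denominators, we find a non-zero analytic germ $\tilde w(y)$ that annihilates them all. By Taylor's formula $\tilde wv$ vanishes on $N$. It is a non-zero germ on $M_1\times M_2$, because the components of $v$ are independent. Hence $(x_0,p_1)\in\Omega$.

Thus $\Omega$ is a union of leaves of $\cD_2$, and by duality also of leaves of $\cD_1$. Since $\cC$ is bracket generating and $N$ is connected, Chow's theorem gives $\Omega=N$.

Now let $q\in N$, and let $\Psi=wv$ be a germ at $q$ as above. Dividing by a function of $x$ and a function of $y$, we may assume that neither the components of $v$ nor those of $w$ have a common factor. Write $\Psi=a\Phi$. It remains to prove that $a(q)\neq0$. For this we may complexify, and then the zero sets of $v$ and $w$ have codimension at least two.

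The map $[v]$ is not constant on any curve $c\subset M_1$ near $\pi_1(q)$. Otherwise a fixed non-zero vector would be annihilated by $w$ on $\bigcup_{x\in c}H_x$. This set has interior points, because by \eqref{eq:nondeg} some $H_y$ meets $c$ transversally. The components of $w$ would then be dependent. In the same way $[w]$ is not constant on any curve.

Suppose that $a(q)=0$. Then $a$ vanishes on a smooth hypersurface $Z\subset N$ close to $q$. We may assume that $\pi_1|_Z$ and $\pi_2|_Z$ have constant ranks $d_1,d_2\in\{n,n+1\}$. They cannot both be $n$, since $Z$ would then be an integral manifold of $\cC$. So $d_1+d_2\geq2n+1$. By the previous paragraph, $[v]$ is an immersion at generic points of $\pi_1(Z)$, and $[w]$ at generic points of $\pi_2(Z)$. At a generic point of $Z$, therefore, $v$ and its first derivatives span at least $d_1+1$ dimensions, and $w$ and its first derivatives span at least $d_2+1$. Sylvester's inequality gives
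\[
\operatorname{rank}\cL(\Psi)\geq d_1+d_2+2-R\geq3 .
\]
But $a=\Phi=0$ on $Z$, so the only non-zero block of $\cL(a\Phi)$ there is $a_x\otimes\Phi_y+\Phi_x\otimes a_y$. Its rank is at most two, a contradiction.
\end{proof}

\subsection{The order of Lewy curves}\label{sec:main}

A \emph{Lewy datum} is a tuple $(x,y,x_1,\dots,x_n,y_1,\dots,y_n)$ such that $(x,y)$, $(x,y_\alpha)$ and $(x_\alpha,y)$ lie in a given small open subset of $N$. For a generic datum the hypersurfaces $H_y,H_{y_1},\dots,H_{y_n}$ meet transversally at $x$, and $H_x,H_{x_1},\dots,H_{x_n}$ meet transversally at $y$. Then \eqref{eq:lewy} defines a germ of a curve at $(x,y)$, transverse to $\cC$. The further requirement $(x_\alpha,y_\alpha)\notin N$ made in \cite{KM} also holds generically.

\begin{definition}\label{def:order}
The Lewy curves of $N$ have order $l$ if, near a generic Lewy datum, the map taking a datum to the $(l-1)$-jet of its curve is a submersion, and the $l$-jet is a function of the $(l-1)$-jet.
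\end{definition}

In other words, they are generically the solutions of a system of $2n$ ODEs of order $l$, solved for the highest derivatives, and they depend on $2nl$ parameters. A path geometry corresponds to $l=2$. The existence of an order in this sense is part of the next theorem.

\begin{theorem}\label{thm:main}
Let $N$ be a connected analytic para-CR manifold of dimension $2n+1\geq5$ and let $q\in N$ be any point. The Lewy curves of $N$ have order
\begin{equation}\label{eq:main}
k=\min\{\mu(q)+2,\ n+1\},
\end{equation}
and so depend on exactly $2nk$ parameters. For $0\leq r\leq n-2$ the following are equivalent:
\begin{itemize}
\item[(a)] The Lewy curves have order at most $r+2$.
\item[(b)] The first $r+2$ rows of $\bR$ are everywhere linearly dependent.
\item[(c)] Near some point, $N$ has a transversal embedding of codimension $r$.
\item[(d)] Near every point, $N$ has a transversal embedding of codimension $r$.
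\end{itemize}
\end{theorem}

\begin{proof}
We first prove \eqref{eq:main} for the invariant $k$ of \S\,\ref{sec:projected}. If $\mu(q)\leq n-1$, then $k=\mu(q)+2$ by Theorem \ref{thm:rigid}. If $\mu(q)\geq n$, then $k=n+1$. Indeed, $k\leq n$ would give $\mu(q)\leq k-2$ by Propositions \ref{prop:exist} and \ref{prop:spread}.

The right-hand side of \eqref{eq:main} is unchanged by duality. So Proposition \ref{prop:ode} applies, with the same $k$, to the curves $L^*\subset M_2$. Denote the dual objects by $P^*$ and $\kappa_l^*$. The Lewy data form an open subset of $P\times_{M_1}N\times_{M_2}P^*$, and a generic datum projects to regular points of $P$ and $P^*$.

A curve $\gamma\subset N$ transverse to $\cC$ is recovered from its two projections as their product intersected with $N$. By the implicit function theorem, this identifies the $l$-jets of such curves, for $l\geq1$, with an open subset of $J^l(M_1)\times_{M_1}N\times_{M_2}J^l(M_2)$. Under this identification, the $l$-jet of the Lewy curve of a datum is given by $\kappa_l\times\mathrm{id}\times\kappa_l^*$. By Proposition \ref{prop:ode} this map is a submersion for $l=k-1$, and the map for $l=k$ factors through it. Hence the Lewy curves have order $k$.

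Conditions (a) and (b) are equivalent by Proposition \ref{prop:R}. Since $r+2\leq n$, formula \eqref{eq:main} shows that at any point $q$ one has $\mu(q)\leq r$ if and only if $k\leq r+2$. This gives the equivalence with (c) and (d).
\end{proof}

\subsection{Real hypersurfaces}\label{sec:CR}

Let $M=\{\varrho(x,\bar x)=0\}\subset\CC^{n+1}$ be connected, real-analytic and Levi-nondegenerate. Its Segre family $N=\{\varrho(x,y)=0\}$, taken near the points $(x,\bar x)$ with $x\in M$, is a connected complex para-CR manifold. We let $k$ and $\bR$ refer to it. The hypersurfaces $H_y$ are the Segre varieties, and the Lewy curves of $M$ are the real curves $M\cap L$.

A transversal holomorphic map of a germ $(M,q)$ into a nondegenerate hyperquadric in $\CC\PP^{n+1+r}$ amounts to a defining function of the form $\sum_{A=1}^{n+2+r}\pm|v^A(x)|^2$. Let $\mu_{CR}(q)$ be the least $r$ for which there is such a map, with any signature allowed. We call the map \emph{full} if its image lies in no hyperplane.

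\begin{theorem}\label{thm:CR}
Let $M\subset\CC^{n+1}$, $n\geq2$, be a connected real-analytic Levi-nondegenerate hypersurface and let $q\in M$.
\begin{itemize}
\item[(a)] One has $k=\min\{\mu_{CR}(q)+2,n+1\}$, and the Lewy curves of $M$ depend on $2nk$ real parameters. For $r\leq n-2$, the germ $(M,q)$ has a transversal holomorphic map into a nondegenerate hyperquadric in $\CC\PP^{n+1+r}$ if and only if the first $r+2$ rows of $\bR$ are everywhere linearly dependent.
\item[(b)] Two full transversal holomorphic maps of $(M,q)$ into nondegenerate hyperquadrics, both of codimension at most $n-1$, have the same codimension and differ by a projective isomorphism of the hyperquadrics.
\item[(c)] If $M$ is strictly pseudoconvex and $r\leq n-1$, then any two non-constant real-analytic CR maps from $M$ to the unit sphere in $\CC^{n+1+r}$ differ by an automorphism of the sphere.
\end{itemize}
\end{theorem}

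\begin{proof}
(a) Let $\mu$ be the complexity of $N$ at $(q,\bar q)$. Clearly $\mu\leq\mu_{CR}(q)$. We show that equality holds when $\mu\leq n-1$. Let $\Psi$ be a defining function of rank $n+2+\mu$. Then so is $\Psi^*(x,y)=\overline{\Psi(\bar y,\bar x)}$, and Theorem \ref{thm:rigid} gives $\Psi^*=g(x)h(y)\Psi$. Write $\bar g(y)=\overline{g(\bar y)}$, and similarly for $h$. Applying $*$ twice gives $g(x)\bar h(x)\cdot\bar g(y)h(y)=1$. So $\bar gh$ is a constant $c$ with $|c|=1$, and $(g\Psi)^*=c\,g\Psi$. The defining function $\sqrt c\,g\Psi$ is then fixed by $*$ and has the same rank as $\Psi$. Diagonalizing the Hermitian matrix of its coefficients writes it as $\sum_{A=1}^{n+2+\mu}\pm|v^A|^2$.

The formula for $k$ and the criterion now follow from Theorem \ref{thm:main}. No open piece of the real hypersurface $\{x\in M\}$ in $P$ lies in a proper complex analytic subset. So a generic Lewy curve of $M$ is $M\cap L$, where $L$ comes from a regular point and is transverse to $M$. The complex curve $L$ is determined by $M\cap L$. Hence the nearby Lewy curves are parametrized by an open subset of $\cS$, which has real dimension $2nk$.

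(b) Let $v,\tilde v$ be lifts of the two maps, and let $G,\tilde G$ be the Hermitian forms of the hyperquadrics. Theorem \ref{thm:rigid} and reality give $\tilde G(\tilde v,\tilde v)=\pm|g|^2G(v,v)$ for a non-vanishing holomorphic function $g$. Both maps are full, so the components of $\tilde v$ and those of $gv$ are bases of the same space of functions. Thus $\tilde v=g\,Tv$ for a linear isomorphism $T$, and $T^*\tilde G=\pm G$.

(c) The maps extend holomorphically near $q$, and they are transversal by the Hopf lemma. The Hermitian form of the sphere has exactly one negative eigenvalue. By transversality, the linear span of the lift of either map contains a negative vector. On this span the form is therefore nondegenerate, again with exactly one negative eigenvalue. Apply (b) to the two spans. They have dimension at least three, so the sign in (b) is positive and $T$ is an isometry. By Witt's theorem, $T$ extends to an isometry of the whole space, which induces an automorphism of the sphere. The resulting identity between the two maps holds near $q$, and so on all of $M$ by analyticity.
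\end{proof}

\begin{remark}\label{rmk:sharp}
Both ranges of codimension are optimal. The inequality $k\leq r+2$ always holds for $r=n-1$, while some hypersurfaces have no transversal map into any hyperquadric \cite{Zaitsev}. So the order of Lewy curves does not detect embeddability in codimension $n-1$ or higher. In codimension $n$, the linear embedding of the sphere and the Whitney map
\[
(x_1,\dots,x_{n+1})\mapsto(x_1,\dots,x_n,\ x_1x_{n+1},\dots,x_nx_{n+1},\ x_{n+1}^2)
\]
are inequivalent. So Theorem \ref{thm:rigid} fails for rank $2n+2$, and parts (b) and (c) above fail in codimension $n$.
\end{remark}

\section{Characterization in dimension 3}\label{sec:3D}

In this section $n=1$ and everything is real and smooth. Lewy curves now always have order two, and the problem is to recognize them among path geometries.

A path geometry on a 3-manifold $N$ is given by an open set $Q\subset\PP TN$ and the line field $\cX$ on $Q$ tangent to the lifted paths. Let $\cV$ be the vertical bundle of $Q\to N$. It is shown in \cite[\S\,3.4]{KM} that for Lewy curves there is a splitting $\cV=\cV_1\oplus\cV_2$ such that, for $i=1,2$:
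\begin{itemize}
\item[(a)] The rank 3 distribution $\cB_i$ spanned by $\cX$, $\cV_i$ and their brackets is integrable.
\item[(b)] There is a rank 2 distribution $\tilde\cK_i$, with $\cV_i\subset\tilde\cK_i\subset\cB_i$, for which $\cK_i=\tilde\cK_i+\cV$ is integrable of rank 3.
\item[(c)] $\cK_1$ and $\cK_2$ project to line fields $\cD_1$ and $\cD_2$ on $N$ that span a contact distribution.
\end{itemize}
These line fields are those of the para-CR structure, and conditions (a)--(c) can be checked by computation. Conversely, (a)--(c) give rise to three para-CR structures, two of which are defined through leaf spaces. The remaining condition (d) of \cite{KM} asks that the three coincide. We replace it by a condition on the coefficients of the ODE system.

Assume (a)--(c), and choose any frame $e_0,e_1,e_2$ on $N$ with $\cD_i=\langle e_i\rangle$. Consider the directions
\begin{equation}\label{eq:directions}
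\langle u_2e_1+u_1e_2+u_1u_2e_0\rangle\subset T_qN,\qquad u_1u_2\neq0 .
\end{equation}
As the proof below shows, the Lewy curves of $(N,\cD_1,\cD_2)$ exist in all such directions with $u_1,u_2$ small. We therefore assume that $Q$ contains these directions. In the coordinates $(q,u_1,u_2)$, the line field $\cX$ is spanned by
\[
\Xi=u_2e_1+u_1e_2+u_1u_2e_0+G_1\partial_{u_1}+G_2\partial_{u_2}.
\]
The functions $G_1,G_2$ are obtained from the given ODE system by a change of variables.

\begin{theorem}\label{thm:3D}
In this situation, the following conditions are equivalent for $q$ near a given point of $N$ and $u_1,u_2$ sufficiently small:
\begin{itemize}
\item[(i)] The paths in the directions \eqref{eq:directions} are the Lewy curves of $(N,\cD_1,\cD_2)$.
\item[(ii)] $G_1$ extends continuously by zero to $\{u_1=0,\ u_2\neq0\}$, and $G_2$ extends continuously by zero to $\{u_2=0,\ u_1\neq0\}$.
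\end{itemize}
\end{theorem}

\begin{proof}
The projection of \eqref{eq:directions} to $M_1=N/\cD_2$ is
\[
\rho(q,u_1)=\pi_{1*}\langle e_1+u_1e_0\rangle\in\PP TM_1 .
\]
The map $\rho$ is smooth across $u_1=0$. By the contact condition, $\rho(\cdot,0)$ is a local diffeomorphism. It takes $\cD_1$ to the line field $\cE$ tangent to the lifts of the curves $H_y$. So for small $u_1$ the direction $\rho(q,u_1)$ is tangent to a unique $H_y$. The same holds on $M_2$, and hence there is a unique Lewy curve in each direction \eqref{eq:directions}. Condition (i) says that $\rho_*\Xi\in\cE$, together with the dual statement on $M_2$. By symmetry, it suffices to show that $\rho_*\Xi\in\cE$ is equivalent to the condition on $G_1$. We use the expansion
\begin{equation}\label{eq:limit}
\rho_*\Xi=u_2\,\rho_*e_1+G_1\,\rho_*\partial_{u_1}+O(u_1),
\end{equation}
in which $\rho_*e_1$ spans $\cE$ when $u_1=0$, and $\rho_*\partial_{u_1}$ is a non-zero vertical vector of $\PP TM_1\to M_1$.

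If $\rho_*\Xi\in\cE$, apply to \eqref{eq:limit} a 1-form that annihilates $\cE$ but no non-zero vertical vector. This gives $G_1=O(u_1)$.

For the converse, we first show that the line $\langle\rho_*\Xi\rangle$ is locally constant along the fibers of $\rho$ in $Q$. Since $\cB_2\cap\cV=\cV_2$, a leaf of $\cB_2$ projects to a surface $\Sigma\subset N$. Since $\cX\subset\cB_2$, the leaf is an open subset of $\PP T\Sigma$. Since $\tilde\cK_2\subset\cB_2$, the surface $\Sigma$ is tangent to $\cD_2$, so locally $\Sigma=\pi_1^{-1}(c)$ for a curve $c\subset M_1$. The leaf is thus locally the preimage under $\rho$ of the lift of $c$. All along the leaf, the non-zero vector $\rho_*\Xi$ is tangent to this lift, which proves the assertion.

Now fix $u_2\neq0$. In the space of $(q,u_1)$, the fibers of $\rho$ are curves transverse to $\{u_1=0\}$. A point with small $u_1\neq0$ is joined to $\{u_1=0\}$ by an arc of such a fiber, and this arc lies in $Q$ except for its end point. The line $\langle\rho_*\Xi\rangle$ is constant on the arc. If $G_1$ tends to zero at the end point, \eqref{eq:limit} shows that this line is $\cE$.
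\end{proof}

\begin{example}
For the flat structure take $e_1=\partial_t+p\partial_z$, $e_2=\partial_p$ and $e_0=\partial_z$. Then $(t,z)$ are coordinates on $M_1$ and $(p,z-pt)$ are coordinates on $M_2$. The two projections of \eqref{eq:directions} have slopes $p+u_1$ and $u_2-t$. Both slopes are constant along Lewy curves, so $G_1=-u_1$ and $G_2=u_2$.
\end{example}

\end{document}
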